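# Computing Fixpoints of Sampled Functions: Exact Schemes and Model-Free Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dampened Mann iteration approaches the least fixpoint of a monotone, non-expansive function on the non-negative reals using only approximations of the function. Baldan, Gurke, König and Wittbold gave a sufficient condition on its parameters that allows chaotic updates, and left open the case of approximations that converge only on average. We replace their condition by a necessary and sufficient one, and prove a convergence theorem for the averaged case. It yields one explicit scheme that almost surely finds the least fixpoint of every such function, from a single sample per step and under every fair update order. For subhomogeneous samples with bounded noise we determine all deterministic schemes that converge. In particular, dampened Q-learning computes the value of every undiscounted concurrent stochastic game with non-negative rewards. Without subhomogeneity, we show that the dampening must dominate the learning rate to the power $3/2$, and that this exponent is sharp.

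## 1 Introduction

We study how to compute the least fixpoint $\mu f$ of a monotone, non-expansive function $f$ on $\mathbb R_+^d$ when only a sequence $f_0,f_1,\dots$ of estimates of $f$ is available. The main example is the Bellman operator of an unknown Markov decision process (MDP) or stochastic game. Without discounting, this operator can have many fixpoints, and ordinary iteration may retain an over-estimate forever.

Baldan et al. [2], building on [8], addressed this with *dampened Mann iteration*:

$$x_{n+1}=(1-\beta_n)\bigl(x_n+\alpha_n(f_n(x_n)-x_n)\bigr).\tag{1}$$

In [1], Baldan, Gurke, König and Wittbold let the learning rates $\alpha_n$ and dampening factors $\beta_n$ be vectors, so that a step may update only some components. They prove two main theorems for a class of parameters called *progressing*. First, the iteration converges to $\mu f$ when $f_n=f$. Second, it does so when $f_n\to f$ pointwise and $\mu(\sup_{k\ge n}f_k)\to\mu f$. From the second theorem they derive convergence for simple stochastic games whose transition probabilities are estimated from samples.

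These results leave two questions. One is which parameters work: natural schemes fail to be progressing merely because components are updated at different frequencies (Example 3.3). The other is posed in the conclusion of [1]. In model-free methods such as Q-learning [15], each $f_n$ comes from one observed transition, so the $f_n$ converge only in the limit-average. Can the least fixpoint still be found?

Existing results on noisy iteration do not settle this. Bravo and Cominetti [4] prove convergence of undampened synchronous iteration to some random fixpoint. Convergence proofs for undiscounted Q-learning assume a unique fixpoint [13, 17]. For reachability, the recent result of Chang and Bansal [6] requires that the MDP have no non-terminal end components.

Our contributions are as follows.

- We characterize the parameters that work for a known function. Two test functions suffice, and the tests are equivalent to two explicit conditions (Main Theorem 3.1).
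- We prove convergence for approximations in the limit-average (Main Theorem 3.6), which contains the second main theorem of [1]. One explicit scheme then works for every function with square-integrable samples and every fair update order (Corollary 3.10).
- For subhomogeneous samples, we show that a third test, estimating the mean of a fair coin, is the only further requirement (Main Theorem 3.12). For general samples we find a sharp threshold between $\alpha_n$ and $\beta_n$ (Theorem 3.13).
- We obtain model-free and model-based convergence for all concurrent stochastic games with non-negative rewards, allowing end components and infinite values (§4).

## 2 Preliminaries and Notation

Order, products, minima $\wedge$, positive parts and limits of vectors are componentwise. A scalar also denotes the corresponding constant vector. We set $\|x\|=\max_i|x(i)|$ and $0\cdot\infty=0$.

We call $f\colon\mathbb R_+^d\to\mathbb R_+^d$ *admissible* if it is monotone and non-expansive for $\|\cdot\|$. This covers the functions on boxes $\{x\le x^*\}$ considered in [1], since these extend by $x\mapsto f(x\wedge x^*)$ without changing the iteration or the least fixpoint.

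An admissible $f$ extends to $p\in[0,\infty]^d$ by $f(p)=\lim_{K\to\infty}f(p\wedge K)$. The extension preserves suprema of increasing sequences. Its least fixpoint is $\mu f=\sup_n f^n(0)$, which is also the least $p$ with $f(p)\le p$. Comparing $x$ with $x\wedge p$ gives

$$f(x)\le f(p)+\|(x-p)^+\|\qquad(x\in\mathbb R_+^d,\ p\in[0,\infty]^d).\tag{2}$$

**Dampened Mann iteration.** We impose no asymptotic conditions on the parameters in advance.

**Definition 2.1 (Scheme).** A *scheme* is a pair of sequences $\alpha_n\in[0,1]^d$ and $\beta_n\in[0,1)^d$. It is *scalar* if the parameters do not depend on the component. It is *exact* if, for every admissible $f$ and every $x_0\in\mathbb R_+^d$, iteration (1) with $f_n=f$ converges to $\mu f$.

Throughout, we write

$$a_n=(1-\beta_n)\alpha_n,\qquad c_n=a_n+\beta_n,\qquad \pi_{k,n}=\prod_{l=k}^{n-1}(1-c_l),\qquad w_{k,n}=a_k\pi_{k+1,n}.$$

Then $\alpha_n\le c_n\le\min(1,\alpha_n+\beta_n)$, and (1) reads $x_{n+1}=(1-c_n)x_n+a_nf_n(x_n)$. Hence

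$$x_n=\pi_{N,n}x_N+\sum_{k=N}^{n-1}w_{k,n}f_k(x_k),\qquad \sum_{k<n}w_{k,n}\le1.\tag{3}$$

For a sequence $u$, let $\langle u\rangle_n=\sum_{k<n}\pi_{k+1,n}u_k$. Thus $\langle u\rangle_0=0$ and $\langle u\rangle_{n+1}=(1-c_n)\langle u\rangle_n+u_n$.

A scheme is *progressing* in the sense of [1] if two conditions hold. First, $\beta_n/\alpha_n\to0$, with $0/0=0$. Second, there are steps $m_0<m_1<\cdots$ such that every block $[m_k,m_{k+1})$ contains, for each $i$, a last step $\ell_k(i)$ with positive learning rate in component $i$, and $\sum_k\min_i\beta_{\ell_k(i)}(i)=\infty$.

**Negligible sequences.** Our conditions compare sequences on average rather than term by term.

**Definition 2.2.** For real $u_n$ and $v_n\ge0$, write $u\ll v$ if for every $\varepsilon>0$ there is $N$ such that

$$\Bigl|\sum_{k=m}^{n-1}u_k\Bigr|\le\varepsilon\Bigl(1+\sum_{k=m}^{n-1}v_k\Bigr)\qquad(n\ge m\ge N).$$

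This holds if $u_n=o(v_n)$ or if $\sum u_n$ converges, and it is preserved by sums of such sequences $u$. It is a form of the Kushner–Clark noise condition, and the next lemma is essentially known [14].

**Lemma 2.3.** *Let $v_n\in[0,1]$ with $\sum v_n=\infty$.*

(a) *If $u\ll v$ and $s_{n+1}\le(1-v_n)s_n+u_n$, then $\limsup s_n\le0$.*

(b) *If $s_{n+1}=(1-v_n)s_n+u_n$, then $s_n\to0$ if and only if $u\ll v$.*

(c) *Cut $\mathbb N_0$ into consecutive $v$-windows $W_0,W_1,\dots$, each ending as soon as its $v$-sum is at least $1$. Then $u\ll v$ if and only if $\max_{n\in W_j}|\sum_{k\in W_j,\,k\le n}u_k|\to0$.*

*Proof.* (a) Fix $\varepsilon$ and $N$ as in the definition. If $s_k>2\varepsilon$ for all $k\ge N$, then $s_n\le s_N+\varepsilon-\varepsilon\sum_{k=N}^{n-1}v_k\to-\infty$, which is absurd. So for large $n$ there is a last $m\in[N,n]$ with $s_m\le2\varepsilon$. Summing the recursion from $m$ gives

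$$s_n\le2\varepsilon-2\varepsilon\sum_{k=m}^{n-1}v_k+\sum_{k=m}^{n-1}u_k\le3\varepsilon.$$

(b) For sufficiency, apply (a) to $s$ and $-s$. For necessity, use $\sum_{k=m}^{n-1}u_k=s_n-s_m+\sum_{k=m}^{n-1}v_ks_k$.

(c) Every window has $v$-sum in $[1,2)$, and an interval with $v$-sum $M$ meets at most $M+2$ windows. ∎

## 3 Characterizing Dampened Mann Iteration

We first determine the exact schemes (§3.1). We then treat approximations that converge on average (§3.2), and finally random samples (§3.3).

### 3.1 Exact Schemes

A scheme passes the *constant test* if the iteration for $f\equiv1$ from $x_0=0$ converges to $1$. It passes the *maximum test* if the iteration for $f(x)=(\|x\|,\dots,\|x\|)$ from $x_0=1$ converges to $0$. We denote the latter iteration by

$$e_0=1,\qquad e_{n+1}=(1-c_n)e_n+a_n\|e_n\|.$$

Since $(1-\beta_n)e_n\le e_{n+1}\le\|e_n\|$, all components of $e_n$ are positive and $\|e_n\|$ is non-increasing. Moreover, $e_n\to0$ forces $\sum_n\beta_n(i)=\infty$, and hence $\sum_nc_n(i)=\infty$, for every $i$.

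**Main Theorem 3.1 (Exact Case).** *For every scheme the following are equivalent.*

1. *The scheme is exact.*
2. *It passes the constant test and the maximum test.*
3. *It satisfies both of these conditions:*
   - **(P)** *$\beta(i)\ll\alpha(i)$ for every component $i$.*
   - **(D)** *There are scalars $\delta_n\ge0$ with $\sum\delta_n=\infty$ and $\langle\delta\rangle_n\le\langle\beta\rangle_n$ for all $n$.*

*A scalar scheme is exact if and only if $\sum\beta_n=\infty$ and $\beta\ll\alpha$.*

Condition (P) says that updates outweigh dampening on average. For (D), think of each component as storing its dampening in a reserve that decays at rate $c_n(i)$. The condition asks that a common, non-summable amount can be drawn from all reserves without overdrawing any.

*Proof.* Clearly 1 implies 2. That 2 implies 1 is the case $f_n=f$ of Main Theorem 3.6 below, whose proof uses only the two tests. We show that 2 and 3 are equivalent.

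Suppose first that $e_n\to0$. In the constant test, $s_n=1-x_n$ satisfies $s_{n+1}=(1-c_n)s_n+\beta_n$. By Lemma 2.3(b), that test is equivalent to $\langle\beta\rangle_n\to0$, and to $\beta(i)\ll c(i)$ for all $i$. As $\alpha\le c\le\alpha+\beta$, it is equivalent to (P). It remains to show that the two tests imply (D), and that (D) implies $e_n\to0$.

Assume the two tests. Put $g_n=1-e_n/\|e_n\|\ge0$ and $\gamma_n=1-\|e_{n+1}\|/\|e_n\|\in[0,1)$. Then $\sum\gamma_n=\infty$. Dividing the recursion for $e_n$ by $\|e_n\|$ gives

$$g_{n+1}=(1-c_n)g_n+\beta_n-\gamma_n(1-g_{n+1}),\qquad g_0=0.$$

Hence $g_n\le\langle\beta\rangle_n\to0$. The scalars $\delta_n=\gamma_n(1-\|g_{n+1}\|)$ therefore have infinite sum, and the same recursion gives $0\le g_n\le\langle\beta-\delta\rangle_n$. This is (D).

Now assume (D) and put $h_n=\langle\beta-\delta\rangle_n\in[0,1]^d$. From $h_{n+1}\ge0$ we get $\delta_n\le(1-c_n)h_n+\beta_n\le1$. Let $E_n=\prod_{k<n}(1-\delta_k)$. We claim that $e_n\le E_n(1-h_n)$. This holds for $n=0$. If it holds for $n$, then $\|e_n\|\le E_n$ and

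$$e_{n+1}\le E_n\bigl((1-c_n)(1-h_n)+a_n\bigr)=E_n(1-h_{n+1}-\delta_n)\le E_{n+1}(1-h_{n+1}).$$

Thus $e_n\to0$.

For a scalar scheme, (D) implies $\sum\beta_n=\infty$ because $e_n\to0$. For the converse take $\delta=\beta$. ∎

The following criterion for (D) is often convenient.

**Corollary 3.2 (Blocks).** *Given $m_0<m_1<\cdots$, let*

$$b_k=\min_i\sum_{n=m_k}^{m_{k+1}-1}\beta_n(i)\,\pi_{n+1,m_{k+1}}(i).$$

*If $\sum b_k=\infty$, then (D) holds. In particular, progressing schemes are exact.*

*Proof.* Let $\delta_n=b_k$ for $n=m_{k+1}-1$, and $\delta_n=0$ at all other steps. Induction over the blocks gives $\langle\beta-\delta\rangle_n\ge0$.

A progressing scheme clearly satisfies (P). After step $\ell_k(i)$ we have $c_n(i)=\beta_n(i)$ for the rest of the block, and $s\mapsto(1-\beta)s+\beta$ does not decrease any $s\le1$. Hence $b_k\ge\min_i\beta_{\ell_k(i)}(i)$. ∎

**Example 3.3.** Let $d=2$. In round $k\ge1$, update component 1 once and then component 2 exactly $k$ times. The $t$-th update of either component uses $\alpha=1/2$ and $\beta=1/(t+1)$. An idle component has $\alpha=\beta=0$.

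This scheme is not progressing. For any choice of blocks, the $k$-th block ends in round $k$ or later, so its last dampening factor in component 2 is $O(k^{-2})$.

It is nevertheless exact. Condition (P) is clear, and for (D) we take $\delta_n=\beta_n(2)/3$. The inequality for component 2 holds termwise. In round $k$, the reserve of component 1 receives $1/(k+1)$ and does not decay afterwards. The total drawn from it in that round is at most $2k/(3(k^2-k+4))\le1/(k+1)$.

We also obtain the optimal form of the condition $\sum\alpha_n\|f_n-f\|<\infty$ used in [1].

**Corollary 3.4 (Uniform errors).** *Fix an exact scalar scheme and reals $\rho_n\ge0$. The iteration converges to $\mu f$ for all admissible $f,f_n$ with $\|f_n-f\|\le\rho_n$ if and only if $\alpha\rho\ll\beta$.*

*Proof.* By (P), $\beta_n\to0$, so the condition is equivalent to $a\rho\ll\beta$. The distance $s_n$ to the iteration with the exact function satisfies $s_{n+1}\le(1-\beta_n)s_n+a_n\rho_n$. Equality holds for $f(x)=x$, $f_n(x)=x+\rho_n$ and $x_0=0$. Apply Lemma 2.3. ∎

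### 3.2 Approximations in the Limit-Average

The weights in (3) give the appropriate notion of average.

**Definition 3.5 (Limit-average, barrier).** Fix a scheme and admissible functions $f_n$ and $f$.

- The $f_n$ converge to $f$ *in the limit-average* if $\sum_{k<n}w_{k,n}f_k(y)\to f(y)$ for every $y\in\mathbb R_+^d$.
- A point $p\in[0,\infty]^d$ is a *barrier* if there is $N$ such that $\sum_{k=N}^{n-1}w_{k,n}f_k(p)\le p$ for all $n\ge N$.

By non-expansiveness, the first property needs checking only for rational $y$. The barrier inequality persists when $N$ is increased. So it can be checked for each component separately, and only for large $n$.

A barrier is a pre-fixpoint on average. Both notions evaluate the $f_k$ at fixed points of the domain and make no reference to the iterates.

**Main Theorem 3.6 (Approximated Case).** *For an exact scheme, admissible $f_n$ and $f$, and any starting point:*

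1. *If $f_n\to f$ in the limit-average, then $\liminf x_n\ge\mu f$.*
2. *Every barrier $p$ satisfies $\limsup x_n\le p$.*

*In particular, $x_n\to\mu f$ if $f_n\to f$ in the limit-average and $\mu f$ is an infimum of barriers.*

*Proof.* We use only the two tests. They give $e_n\to0$, $\sum_{k<n}w_{k,n}\to1$, and $w_{k,n}\to0$ for each fixed $k$.

1. Let $\ell=\liminf x_n$. Take a finite $y\le\ell$ and $\varepsilon>0$. For some $N$ and all $k\ge N$ we have $x_k\ge y-\varepsilon$, so $f_k(x_k)\ge f_k(y)-\varepsilon$ by (2). Then (3) gives

$$x_n\ge\sum_{k=N}^{n-1}w_{k,n}\bigl(f_k(y)-\varepsilon\bigr)\longrightarrow f(y)-\varepsilon.$$

As $y$ and $\varepsilon$ were arbitrary, $f(\ell)\le\ell$. Hence $\mu f\le\ell$.

2. Choose $N$ such that $z_n=\sum_{k=N}^{n-1}w_{k,n}f_k(p)\le p$ for all $n\ge N$. Choose $C$ with $x_N\le Ce_N$. We claim that $x_n\le z_n+Ce_n$ for $n\ge N$. If this holds for $n$, then $\|(x_n-p)^+\|\le C\|e_n\|$, and (2) gives

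$$x_{n+1}\le(1-c_n)(z_n+Ce_n)+a_n\bigl(f_n(p)+C\|e_n\|\bigr)=z_{n+1}+Ce_{n+1}.$$

Therefore $x_n\le p+Ce_n$, and $e_n\to0$. ∎

Under the two tests, pointwise convergence implies convergence in the limit-average. Moreover, $p=\mu(\sup_{k\ge n}f_k)$ satisfies $f_k(p)\le p$ for $k\ge n$, so it is a barrier. This recovers the second main theorem of [1], now for all exact schemes. Taking $f_n=f$ completes the proof of Main Theorem 3.1.

We next give a scheme that adapts to an arbitrary update order. Let $I_n$ be the set of components updated at step $n$. The schedule $(I_n)$ is *fair* if every component belongs to infinitely many $I_n$.

**Definition 3.7 (Epoch scheme).** Given a fair schedule, divide time into epochs $k=1,2,\dots$. An epoch ends as soon as every component has been updated in it and has at least doubled its total number of updates. During epoch $k$ put $\lambda_n=1/(k+1)$. If step $n$ is the $t$-th update of component $i$, set

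$$x_{n+1}(i)=\Bigl(1-\frac1t\Bigr)x_n(i)+\frac{1-\lambda_n}{t}\,f_n(x_n)(i).$$

Components outside $I_n$ are unchanged.

This is iteration (1) with $\beta_n(i)=\lambda_n/t$ and $\alpha_n(i)=(1-\lambda_n)/(t-\lambda_n)$. Write $\hat f_t(p)(i)$ for the arithmetic mean of $f_k(p)(i)$ over the first $t$ steps $k$ that update $i$.

**Theorem 3.8 (Arbitrary fair schedules).** *The epoch scheme is exact. Suppose that $\hat f_t(y)\to f(y)$ for all $y\in\mathbb R_+^d$, and that*

$$\hat f_t(\mu f)(i)\le\mu f(i)+o(1/\log t)\qquad\text{whenever }\mu f(i)<\infty.$$

*Then $x_n\to\mu f$.*

*Proof.* Suppose $i$ has been updated $t$ times before step $n$. For each of these updates $k$ we have $c_k(i)\pi_{k+1,n}(i)=1/t$, and so $w_{k,n}(i)=(1-\lambda_k)/t$.

Fairness gives $\lambda_n\to0$, hence (P). With the epochs as blocks, the quantity $b_k$ of Corollary 3.2 is at least $1/(2(k+1))$, hence (D). Since $\lambda_n\to0$ and $f_k(y)\ge0$, the first hypothesis gives convergence in the limit-average.

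Let $p=\mu f+\varepsilon$ with $\varepsilon>0$. By (2), $f_k(p)\le f_k(\mu f)+\varepsilon$. If the $t$-th update of $i$ lies in epoch $k$, then $t\ge2^{k-2}$. So the first $t$ updates of $i$ all use a value of $\lambda$ of at least $1/(3+\log_2t)$. For $p(i)<\infty$ it follows that

$$\sum_{k<n}w_{k,n}(i)f_k(p)(i)\le\Bigl(1-\frac1{3+\log_2t}\Bigr)\bigl(p(i)+o(1/\log t)\bigr).$$

Since $p(i)>0$, the right side is at most $p(i)$ for large $t$. Thus $p$ is a barrier, and Main Theorem 3.6 applies. ∎

The error $o(1/\log t)$ cannot be weakened to $O(1/\log t)$. For $d=1$, $f(x)=x$ and $f_n(x)=x+\lambda_n/(1-\lambda_n)$, the iteration started at $1$ stays there.

### 3.3 Sampled Functions

**Definition 3.9 (Sampler).** A *sampler* for $f$ is a random admissible function $F$ with $\mathbb E F(y)=f(y)$ for all $y\in\mathbb R_+^d$. It is *bounded*, respectively *square-integrable*, if $F(0)$ and all $F(\mu f)(i)$ with $\mu f(i)<\infty$ are bounded, respectively square-integrable, random variables.

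Monotone convergence gives $\mathbb EF(\mu f)=\mu f$. Also $F(y)\le F(0)+\|y\|$, so $F(y)$ is bounded or square-integrable along with $F(0)$.

In this subsection the $f_n$ are independent copies of $F$, and the parameters may depend on the past. Formally, there is a filtration $(\mathcal F_n)$ such that $x_n$, $\alpha_n$, $\beta_n$ and $I_n$ are $\mathcal F_n$-measurable, while $f_n$ is $\mathcal F_{n+1}$-measurable and independent of $\mathcal F_n$.

**Corollary 3.10 (A universal scheme).** *For every square-integrable sampler and every almost surely fair schedule, the epoch scheme converges to $\mu f$ almost surely.*

*Proof.* The steps that update $i$ are stopping times, so the functions used at these steps are again independent copies of $F$. The strong law of large numbers at rational $y$ gives the first hypothesis of Theorem 3.8. The law of the iterated logarithm at $\mu f$ gives the second. ∎

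We now ask which other schemes work. The answer is simplest for *subhomogeneous* functions, those with $g(\theta x)\le\theta g(x)$ for all $\theta\ge1$. A sampler is subhomogeneous if its realizations are. For such samplers we obtain barriers by bending the least fixpoint with the strictly concave map

$$\varphi_\varepsilon(t)=t+\frac{\varepsilon t}{1+t},\qquad\varphi_\varepsilon(\infty)=\infty\qquad(\varepsilon>0),$$

applied componentwise.

**Lemma 3.11.** *If $g\colon\mathbb R_+^d\to\mathbb R_+$ is monotone, non-expansive and subhomogeneous, then $g(\varphi_\varepsilon(p))\le\varphi_\varepsilon(g(p))$ for all $p\in[0,\infty]^d$.*

*Proof.* Let $p$ be finite, and let $s\mapsto\theta s+b$ be the tangent to $\varphi_\varepsilon$ at $g(p)$. Then $\theta\ge1$ and $b\ge0$, and the tangent lies above $\varphi_\varepsilon$. Hence

$$g(\varphi_\varepsilon(p))\le g(\theta p+b)\le\theta g(p)+b=\varphi_\varepsilon(g(p)).$$

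For general $p$, apply this to $p\wedge K$ and let $K\to\infty$. ∎

Let $\sigma_0,\sigma_1,\dots$ be independent uniform signs. A deterministic scheme passes the *coin test* if $\sum_{k<n}w_{k,n}\sigma_k\to0$ almost surely. An exact scheme passes it if, for each $i$, either $\sum_n\alpha_n(i)^2<\infty$ or $\alpha_n(i)\log n\to0$ (see Appendix A).

**Main Theorem 3.12 (Sampled Case).**

1. *Let $F$ be a square-integrable subhomogeneous sampler. If, almost surely, the scheme is exact and $\sum_n\alpha_n(i)^2<\infty$ for all $i$, then $x_n\to\mu f$ almost surely.*
2. *A deterministic scheme converges to $\mu f$ almost surely, for all bounded subhomogeneous samplers and all starting points, if and only if it is exact and passes the coin test.*

*Proof.* For necessity in 2, the two test functions are subhomogeneous deterministic samplers, so the scheme is exact. The sampler with constant value $1+\sigma_0$ then gives the coin test. We prove sufficiency in both parts together.

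*Averaging.* Let $Z$ be a real random variable determined by $F$, square-integrable in part 1 and bounded in part 2. Let $Z_k$ be its copy determined by $f_k$. We claim that

$$\sum_{k<n}w_{k,n}(i)Z_k\longrightarrow\mathbb EZ\quad\text{almost surely}.\tag{4}$$

By Lemma 2.3(b), it suffices to show $\bigl(a_n(i)(Z_n-\mathbb EZ)\bigr)_n\ll c(i)$. In part 1, the series $\sum_na_n(i)(Z_n-\mathbb EZ)$ converges, because its terms are martingale differences with summable conditional variances. In part 2, the claim follows from Lemma A.1(a).

Taking $Z=F(y)(i)$ for rational $y$ shows that $f_n\to f$ in the limit-average almost surely.

*Barriers.* Let $p=\varphi_\varepsilon(\mu f)$. Fix $i$ with $\mu f(i)<\infty$ and put $Y=F(\mu f)(i)$, so that $\mathbb EY=\mu f(i)$. Lemma 3.11 gives $f_k(p)(i)\le\varphi_\varepsilon(Y_k)$. There are two cases.

- If $Y$ is almost surely constant, then $f_k(p)(i)\le p(i)$ for all $k$.
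- Otherwise, strict concavity gives $\mathbb E\varphi_\varepsilon(Y)<p(i)$. By (4), $\sum_{k<n}w_{k,n}(i)\varphi_\varepsilon(Y_k)<p(i)$ for all large $n$.

In both cases the barrier inequality holds in component $i$. So, almost surely, $\varphi_{1/m}(\mu f)$ is a barrier for every $m\ge1$. These points decrease to $\mu f$, and Main Theorem 3.6 applies. ∎

Without subhomogeneity, noise can push the iterates upwards along a line of fixpoints. The components fluctuate by about $\sqrt{\alpha_n}$, and taking their maximum turns this into a drift of order $\alpha_n^{3/2}$ per step. The dampening has to absorb that drift.

**Theorem 3.13 (Noise threshold).** *Let $d\ge2$. Consider a deterministic scalar scheme with $\alpha_n$ non-increasing and $\alpha_n=O(1/\log^2n)$. It converges to $\mu f$ almost surely, for all bounded samplers and all starting points, if and only if*

$$\sum_n\beta_n=\infty\qquad\text{and}\qquad\alpha^{3/2}\ll\beta\ll\alpha.$$

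The proof is in Appendix B.

**Example 3.14.** Let $d\ge2$, $\alpha_n=(n+2)^{-\kappa}$ and $\beta_n=(n+2)^{-\nu}$, with $\kappa,\nu>0$. The three characterizations give the following ranges.

| Convergence for | holds exactly when |
|---|---|
| all known functions | $\kappa<\nu\le1$ |
| all bounded subhomogeneous samplers | $\kappa<\nu\le1$ |
| all bounded samplers | $\kappa<\nu\le1$ and $\nu<3\kappa/2$ |

For instance, the choice $\kappa=1/2$, $\nu=1$, used in the experiments of [1], works for every bounded subhomogeneous sampler but fails for some other bounded sampler.

## 4 Applications to State-based Systems

### 4.1 Concurrent Stochastic Games

**Definition 4.1 (Game).** A *concurrent stochastic game* has a finite set $S$ of states. At each state, a maximizer and a minimizer each have a finite non-empty set of actions. A *move* $j$ consists of a state and one action of each player. It produces a random reward $R_j\ge0$ of finite mean $r(j)$, and a random successor $\tau_j\in S\cup\{\bot\}$, where $\bot$ means termination. We write $T(j,s)=\mathbb P(\tau_j=s)$ for $s\in S$.

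For a vector $q$ indexed by moves, let $\operatorname{val}_s(q)$ be the value in mixed strategies of the matrix game formed by the entries of $q$ at $s$. Put $\operatorname{val}_\bot(q)=0$. These maps are monotone, non-expansive and positively homogeneous. The Bellman operators on states and on moves are

$$f(v)=\operatorname{val}(r+Tv),\qquad g(q)=r+T\operatorname{val}(q).$$

The *value* of the game is $\mu f$, the limit of the values of its finite-horizon versions. It may be infinite. From $f^n(0)=\operatorname{val}(g^n(0))$ and $g^{n+1}(0)=r+Tf^n(0)$ we obtain

$$\mu f=\operatorname{val}(\mu g),\qquad\mu g=r+T\mu f.$$

MDPs and the simple stochastic games of [1] are special cases. Reachability is modelled by paying reward $1$ and terminating at the target.

### 4.2 Convergence for Concurrent Stochastic Games

*Dampened Q-learning* adds dampening to the updates of [15, 11]. When move $j$ is played at step $n$ with fresh outcome $(R,\tau)$, it sets

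$$q_{n+1}(j)=(1-\beta_n(j))\Bigl(q_n(j)+\alpha_n(j)\bigl(R+\operatorname{val}_\tau(q_n)-q_n(j)\bigr)\Bigr).$$

Moves that are not played have learning rate $0$. The choice of moves may depend on the past, so learning along trajectories is included.

**Theorem 4.2 (Model-free learning).**

1. *In every game with square-integrable rewards, $q_n\to\mu g$ almost surely, provided that almost surely the scheme is exact and $\sum_n\alpha_n(j)^2<\infty$ for all $j$. This includes the epoch scheme under any exploration that plays every move infinitely often.*
2. *A deterministic scheme in dimension $d$ converges almost surely on all games with $d$ moves and bounded rewards, from all starting points, if and only if it is exact and passes the coin test.*

*Proof.* The algorithm is iteration (1) for the subhomogeneous sampler $F(q)(j)=R_j+\operatorname{val}_{\tau_j}(q)$ of $g$. If $\mu g(j)<\infty$, all possible successors of $j$ have finite value. So $F$ is square-integrable or bounded whenever the rewards are. Sufficiency follows from Main Theorem 3.12. For the epoch scheme, note that $\alpha_n(j)\le1/t$ at the $t$-th update.

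For necessity, take one state with $d$ actions for the maximizer and one for the minimizer. If all moves loop with reward $0$, we get the maximum test. If all terminate with reward $1$, we get the constant test. If all terminate with reward $1+\sigma_0$, we get the coin test. ∎

The same concave barrier handles estimated models. It extends the result of [1] for simple stochastic games to concurrent games and to all exact schemes. It also removes the requirement that non-terminating moves be estimated as non-terminating.

**Theorem 4.3 (Model-based learning).** *Let $f_n$ be the Bellman operators of games with the same states and moves, and with data $r_n\to r$ and $T_n\to T$. Suppose that $r_n$ vanishes wherever $r$ does, and $T_n$ vanishes wherever $T$ does. Then every exact scheme gives $x_n\to\mu f$.*

*Proof.* Since $f_n\to f$ pointwise, it suffices to show that $p=\varphi_\varepsilon(\mu f)$ is a barrier. Fix a move $j$ with $\mu g(j)<\infty$. Let $Z=\mu f(\tau_j)$, with $\mu f(\bot)=0$. Then

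$$(r+Tp)(j)=r(j)+\mathbb E\varphi_\varepsilon(Z)\le r(j)+\varphi_\varepsilon(\mathbb EZ)\le\varphi_\varepsilon(\mu g(j)).$$

The first inequality is strict unless $Z$ is constant. The second is strict unless $r(j)=0$, because $\varphi_\varepsilon'>1$.

If either is strict, then $(r_n+T_np)(j)\le\varphi_\varepsilon(\mu g(j))$ for large $n$, since $T_n(j,\cdot)$ is supported where $p$ is finite. Otherwise $r_n(j)=0$, and $T_n(j,\cdot)$ is a subprobability on states where $p$ equals $\varphi_\varepsilon(\mu g(j))$. The same bound then holds for all $n$.

Thus $r_n+T_np\le\varphi_\varepsilon(\mu g)$ for large $n$, and Lemma 3.11 gives

$$f_n(p)\le\operatorname{val}(\varphi_\varepsilon(\mu g))\le\varphi_\varepsilon(\operatorname{val}(\mu g))=p.\qquad∎$$

## 5 Conclusion

We have characterized the exact dampened Mann schemes and extended the theory of [1, 2] to approximations that converge only on average. For subhomogeneous samples, and hence for games, three one-line test instances decide whether a deterministic scheme converges.

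Some ingredients are classical. The lower bound in Main Theorem 3.6 follows the usual argument for asynchronous iteration [3]. Separating an averaged noise sequence from the iterates is the technique of Tsitsiklis [13], also used in [4]. The convergence range $\kappa>2/3$ found in [4] is the range in which $\sum\alpha_n^{3/2}$ converges. Stochastic iteration with an anchor is studied in [5], with minibatches and with the fixpoint residual as the error measure.

For reachability in MDPs, asymptotically optimal model-based methods appear in [9, 12], and discount factors tending to $1$ are already used in [9]. The model-free policy iteration of [16] allows end components. Its exactness guarantee needs a model-dependent threshold and exact action values in the improvement step. Theorem 4.2 needs neither.

Several questions remain open. The barrier criterion is only a sufficient condition. For samplers that are not subhomogeneous, we characterize only the scalar schemes of Theorem 3.13, although Corollary 3.10 provides a chaotic scheme that always works. Our results are asymptotic and concern values. In the presence of end components a greedy strategy need not be optimal, so unlike [6] we make no claim about strategies.

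## A Averaging Bounded Noise

**Lemma A.1.** *Let $a_n\ge0$ and $v_n\in[0,1]$ be deterministic, with $\sum v_n=\infty$ and $v$-windows $W_j$. Let $(\eta_n)$ be a uniformly bounded martingale difference sequence. Then $a\eta\ll v$ almost surely under either of these conditions:*

(a) *$a_n\le v_n$ for all $n$, and $a\sigma\ll v$ almost surely.*

(b) *$\sum_{k\in W_j}a_k^2=o(1/\log j)$.*

*Proof.* We may assume $|\eta_n|\le1$. Put $M_j=\max_{n\in W_j}|\sum_{k\in W_j,\,k\le n}a_k\eta_k|$. By Lemma 2.3(c) and the Borel–Cantelli lemma, it suffices to show $\sum_j\mathbb P(M_j\ge2s)<\infty$ for every $s>0$.

(a) The sums $S_j=\sum_{k\in W_j}a_k\sigma_k$ are independent, bounded by $2$, and tend to $0$ almost surely. By the second Borel–Cantelli lemma, $\sum_j\mathbb P(|S_j|>s)<\infty$.

Replacing a centred variable in $[-1,1]$ by a uniform sign does not decrease the expectation of a convex function, as in [7]. Apply this conditionally to one term at a time, starting from the last, with $\psi(z)=(|z|-s)^+$. Together with Doob's inequality, it gives

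$$s\,\mathbb P(M_j\ge2s)\le\mathbb E\,\psi\Bigl(\sum_{k\in W_j}a_k\eta_k\Bigr)\le\mathbb E\,\psi(S_j)\le2\,\mathbb P(|S_j|>s).$$

(b) The maximal Azuma–Hoeffding inequality gives $\mathbb P(M_j\ge2s)\le2\exp(-2s^2/\sum_{k\in W_j}a_k^2)$, which is summable. ∎

For an exact scheme, Lemma 2.3(b) shows that the coin test is equivalent to $a(i)\sigma\ll c(i)$ almost surely for all $i$. If $\sum_n\alpha_n(i)^2<\infty$, this holds because $\sum_na_n(i)\sigma_n$ converges. If $\alpha_n(i)\log n\to0$, it holds by (b), since $\min W_j\ge j$ and so $\sum_{k\in W_j}a_k(i)^2\le2\sup_{k\ge j}\alpha_k(i)$.

## B Proof of Theorem 3.13

### Sufficiency

The scheme is exact and passes the coin test. The averaging step in the proof of Main Theorem 3.12 does not use subhomogeneity, so $\liminf x_n\ge\mu f$ almost surely. Also $\sum\alpha_n=\infty$, so every $\alpha_n$ is positive.

For the upper bound, restrict vectors to the components where $\mu f$ is finite. Put $y_n=x_n-\mu f$ and $\eta_n=f_n(\mu f)-\mu f$. The $\eta_n$ are independent and centred, with $\|\eta_n\|\le B$ for a constant $B$. By (2),

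$$y_{n+1}\le(1-\beta_n)(u_n+\alpha_n\eta_n),\qquad u_n=(1-\alpha_n)y_n+\alpha_n\|y_n^+\|.$$

We use the standard smooth maximum

$$\Phi_\theta(y)=\theta\log\Bigl(1+\sum_ie^{y(i)/\theta}\Bigr),\qquad L=\log(d+1).$$

It is convex and monotone in $y$, and non-decreasing in $\theta>0$. Its gradient is non-negative with entries summing to at most $1$. Moreover,

$$\|y^+\|\le\Phi_\theta(y)\le\|y^+\|+L\theta,\qquad\Phi_\theta(y+z)\le\Phi_\theta(y)+\nabla\Phi_\theta(y)^\top z+\frac{\|z\|^2}{2\theta}.$$

Let $\theta_n=\sqrt{\alpha_n}$ and $V_n=\Phi_{\theta_n}(y_n)$. Convexity gives

$$\Phi_{\theta_n}(u_n)\le(1-\alpha_n)V_n+\alpha_n(\|y_n^+\|+L\theta_n)\le V_n+L\alpha_n^{3/2}.$$

Using $\theta_{n+1}\le\theta_n$ and convexity again, we obtain

$$
\begin{aligned}
V_{n+1}&\le(1-\beta_n)\Phi_{\theta_n}(u_n+\alpha_n\eta_n)+\beta_n\Phi_{\theta_n}(0)\\
&\le(1-\beta_n)V_n+(L+B^2/2)\,\alpha_n^{3/2}+L\beta_n\sqrt{\alpha_n}+a_n\zeta_n,
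\end{aligned}
$$

where $\zeta_n=\nabla\Phi_{\theta_n}(u_n)^\top\eta_n$ is a martingale difference bounded by $B$.

The second and third terms are negligible relative to $\beta$. For the $\beta$-windows $W_j$ we have

$$\sum_{k\in W_j}a_k^2\le\sqrt{\alpha_j}\sum_{k\in W_j}\alpha_k^{3/2}=o(1/\log j).$$

So $a\zeta\ll\beta$ almost surely, by Lemma A.1(b). Lemma 2.3(a) now gives $V_n\to0$, and therefore $\limsup x_n\le\mu f$.

### Necessity

Deterministic samplers show that the scheme is exact. Thus $\sum\beta_n=\infty$, $\beta\ll\alpha$ and $\langle\beta\rangle_n\to0$; in particular $\beta_n\to0$.

Suppose that $\alpha^{3/2}\ll\beta$ fails. Apply Lemma 2.3(c) and shorten the windows, using $\alpha_n\to0$. This gives $\rho>0$ and intervals $J$, starting arbitrarily late, with

$$\sum_{n\in J}\beta_n<2,\qquad\rho\le\sum_{n\in J}\alpha_n^{3/2}\le2\rho.$$

Fix $K$ with $\rho\sqrt K/192>3$. Let the $\xi(i)$ be independent, equal to $K$ with probability $1/(K+1)$ and to $-1$ otherwise. They have mean $0$ and variance $K$. Then

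$$F(x)(i)=\max(1,\|x\|)+\xi(i)$$

is a bounded sampler for a function with least fixpoint $1$. Start at $x_0=0$, and assume for a contradiction that $x_n\to1$ almost surely.

*An upper bound on the fluctuations.* Put $M_n=(x_n(1)+x_n(2))/2$ and $D_n=(x_n(1)-x_n(2))/2$. Since $\|x_n\|\ge M_n+|D_n|$,

$$M_{n+1}\ge(1-\beta_n)M_n+a_n|D_n|+a_n\frac{\xi_n(1)+\xi_n(2)}2.$$

Sum this over $J$. The sum of the last terms is centred, with variance at most $K\sum_{n\in J}\alpha_n^2$, which tends to $0$ as $J$ moves to infinity. As $M_n\to1$, it follows that

$$\mathbb P\Bigl(\sum_{n\in J}a_n|D_n|\le3\Bigr)\longrightarrow1.\tag{5}$$

*A lower bound on the fluctuations.* We have $D_n=\sum_{k<n}w_{k,n}\zeta_k$, where now $\zeta_k=(\xi_k(1)-\xi_k(2))/2$. These variables are independent, symmetric and bounded, with variance $K/2$.

The set $R_n=\{k<n:\pi_{k+1,n}\ge1/2\}$ is an interval $[r,n)$ with $r\to\infty$. For large $n$ we have $\pi_{r,n}<1/2$, and hence

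$$\sum_{k\in R_n}w_{k,n}\ge1-\pi_{r,n}-\langle\beta\rangle_n\ge\frac14,\qquad\frac{\alpha_n}4\le w_{k,n}\le\alpha_r\quad(k\in R_n).$$

Put $w'_k=\frac12\sqrt{\alpha_nw_{k,n}}$ for $k\in R_n$, and $w'_k=0$ otherwise. Then

$$0\le w'_k\le w_{k,n},\qquad\sum_k(w'_k)^2\ge\frac{\alpha_n}{16},\qquad\frac{\max_k(w'_k)^2}{\sum_k(w'_k)^2}\le4\alpha_r\longrightarrow0.$$

So $D'_n=\sum_kw'_k\zeta_k$ has variance at least $K\alpha_n/32$ and satisfies Lindeberg's central limit theorem. A standard normal variable exceeds $1/2$ in absolute value with probability greater than $0.6$. Hence $\mathbb P(|D'_n|>\sqrt{K\alpha_n}/12)\ge1/2$ for large $n$.

The contraction principle [10, §4.2] states that, for independent symmetric $X_k$ and reals $|t_k|\le1$, we have $\mathbb P(|\sum t_kX_k|>s)\le2\,\mathbb P(|\sum X_k|>s)$. Therefore the events $A_n=\{|D_n|>\sqrt{K\alpha_n}/12\}$ have probability at least $1/4$ for large $n$.

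For late intervals $J$, the random variable

$$U=\frac{\sum_{n\in J}\alpha_n^{3/2}\,\mathbf 1_{A_n}}{\sum_{n\in J}\alpha_n^{3/2}}\in[0,1]$$

thus has mean at least $1/4$, so $\mathbb P(U\ge1/8)\ge1/8$. On the event $U\ge1/8$, using $a_n\ge\alpha_n/2$,

$$\sum_{n\in J}a_n|D_n|\ge\frac12\cdot\frac{\sqrt K}{12}\cdot\frac\rho8>3.$$

This contradicts (5). ∎
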